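\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\level}{\mathsf{level}}
\DeclareMathOperator{\thick}{\mathsf{thick}}
\DeclareMathOperator{\Perf}{\mathsf{Perf}}
\DeclareMathOperator{\RHom}{\mathsf{RHom}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\coh}{coh}
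\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\h}{H}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{chunk}[theorem]{}

\title{Local and global levels in triangulated categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In any triangulated category with an action of any graded-commutative ring, the level loci are open and the level of an object is the maximum of its local levels. This removes the compactness and Noetherian hypotheses from a theorem of Dey, Liu, and Shaul. Over a non-affine base, openness persists but the maximum formula fails. We find its optimal replacement: over a Noetherian scheme with affine diagonal, we determine all pairs consisting of a local level function and a global level. If the scheme is proper over a Noetherian ring, the optimal bound is the largest sum of local levels along a chain of specializations in a fibre.
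\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a finitely generated module over a commutative Noetherian ring $R$. The primes at which $M$ has projective dimension at most $n$ form an open subset of $\Spec(R)$, and the projective dimension of $M$ is the largest of the local ones. One may ask for the same two properties, openness and a local-global formula, for other homological invariants. The invariant studied here is the \emph{level} $\level^\G_\C(X)$ of \cite{ABIM}, which counts the layers needed to assemble an object $X$ of a triangulated category $\C$ from a subcategory $\G$; see \ref{levels}.

Letz \cite{Letz} proved both properties for the bounded derived category of a commutative Noetherian ring. Dey, Liu, and Shaul \cite[Theorem 1.1 and Proposition 3.17]{DLS} extended them to the compact objects of a compactly generated category on which a graded-commutative Noetherian ring acts. Our first result shows that none of these finiteness conditions is needed, and it describes the loci.

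\begin{theorem}\label{T1}
(See \ref{affine}) Let $R$ be a graded-commutative ring, $\C$ an $R$-linear triangulated category, $X\in\C$, and $\G\subseteq\C$. Let $I_n$ be the ideal generated by the homogeneous elements of $R$ whose action on $X$ factors through $\thick^n_\C(\G)$. Then
$$\{\p\in\Spec(R)\mid \level^\G_{\C_\p}(X)\le n\}=\Spec(R)\setminus V(I_n),$$
and $\level^\G_\C(X)=\max_\p\level^\G_{\C_\p}(X)$. Every ascending chain of graded ideals arises as $(I_n)_{n\ge0}$.
\end{theorem}

As an application, the theorem of \cite{DLS} on finite injective dimension loci over DG rings holds without assuming that the underlying graded ring is Noetherian; see Corollary \ref{DG}.

Openness does not even require a ring. For any family of Verdier quotients indexed by a topological space, openness for $n=0$ implies openness for all $n$; see Theorem \ref{open}. This covers schemes and Balmer spectra. These results are elementary. The main work of the paper concerns the local-global formula, which fails once the base is not affine.

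Let $S$ be a Noetherian scheme, and let $\C$ be \emph{$S$-linear}, meaning that the perfect complexes on $S$ act on $\C$. Each object $X$ has an upper semicontinuous local level function $\ell_X(x)=\level^\G_{\C_x}(X)$. When $\C=\D^b(\coh S)$, this is the level of the stalk $X_x$. To recover global information, some condition on $\G$ is necessary: on $\mathbb P^1$, the sheaf $\cO(1)$ is locally free but is not built from $\cO$. We assume that $\G$ is \emph{stable} in the sense of \ref{ample}. It suffices that $\G$ be closed under tensoring with the inverse of an ample line bundle, or with all perfect complexes. If $S$ is affine, every $\G$ is stable.

In \ref{nu} we attach to each upper semicontinuous function $\ell\colon S\to\N$ an integer $\nu_S(\ell)$, a weighted version of cohomological dimension plus one. It is the optimal local-global bound.

\begin{theorem}\label{T2}
(See \ref{main}) Let $S$ be a Noetherian scheme with affine diagonal, $\C$ an $S$-linear triangulated category, and $\G\subseteq\C$ a stable subcategory. If $X\in\C$ has finite level at each point, then
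$$\max\ell_X\le\level^\G_\C(X)\le\nu_S(\ell_X).$$
Conversely, for every upper semicontinuous $\ell\colon S\to\N$ and every integer $N$ with $\max\ell\le N\le\nu_S(\ell)$, there are such $\C$, $\G$, and $X$ with $\ell_X=\ell$ and $\level^\G_\C(X)=N$.
\end{theorem}

The next result computes the bound. Here $\cd$ is the cohomological dimension, with $\cd(\emptyset)=-1$, and a \emph{chain} is a sequence of distinct points, each a specialization of the next.

\begin{theorem}\label{T3}
(See \ref{cdbound} and \ref{proper}) Let $S$ and $\ell$ be as in Theorem \ref{T2}.
\begin{enumerate}
\item One has $\nu_S(\ell)\le\sum_{k\ge0}\bigl(1+\cd\{x\mid\ell(x)>k\}\bigr)$. Equality holds if $\ell$ takes at most one nonzero value.
\item If $S$ is proper over a Noetherian ring $A$, then
$$\nu_S(\ell)=\max\{\ell(x_0)+\dots+\ell(x_r)\},$$
where $x_0,\dots,x_r$ runs over the chains contained in a fibre of $S\to\Spec(A)$.
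\end{enumerate}
\end{theorem}

For $S=\Spec(A)$ the fibres are points, and the maximum formula reappears. On $\mathbb P^d$ over a field, the possible levels of an object with local level $w$ everywhere are exactly $w,w+1,\dots,(d+1)w$. A bound by sums along chains also holds over Noetherian Balmer spectra; see Theorem \ref{tt}. For arbitrary $S$ and $\ell$ we do not have a closed formula for $\nu_S(\ell)$, only the upper bound in (1) and the exact test of Proposition \ref{universal}.

Several earlier works are close to ours. A qualitative local-global principle for small categories over a Noetherian ring is due to Benson, Iyengar, and Krause \cite{BIK15}. The calculus of fractions in Section \ref{S3} is modeled on the localizations in \cite{BIK15,Krause}; see also \cite[Section 3]{DM}. Zariski descent of strong generation is studied in \cite{Neeman21,DLM,Stevenson24}, and Hanlon, Hicks, and Lazarev \cite{HHL} bound the Rouquier dimension of a homotopy colimit using the length of the diagram. Those results concern whole categories and chosen covers. Olander \cite{Olander} showed that on a regular scheme of dimension $d$, the powers of an ample line bundle build every bounded coherent complex with level at most $d+1$. For that particular $\C$ and $\G$, his bound can be smaller than ours, which is optimal over all $\C$ and $\G$. We use two ideas that appear in his proof and in \cite{Christensen}: Adams resolutions, and the filtration of morphisms by truncations.

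Section \ref{S2} fixes notation. Section \ref{S3} treats openness and ring actions, and Section \ref{S4} treats tensor actions. Theorem \ref{T2} is proved in Section \ref{S5}, and Theorem \ref{T3} in Section \ref{S6}.

\section{Notation, terminology, and preliminaries}\label{S2}

Subcategories are full, rings are nonzero, schemes are nonempty, and $0\in\N$. Verdier quotients are formed in a larger universe if necessary. A function $\ell$ with values in $\N\cup\{\infty\}$ is \emph{upper semicontinuous} if each set $\{\ell\le n\}$ is open. In a sequence $F_0\to F_1\to\cdots$, every arrow is denoted by $t$.

\begin{chunk}\label{levels}
\textbf{Levels.} Let $\G$ be a subcategory of a triangulated category $\C$. Put $\thick^0_\C(\G)=0$, and let $\thick^1_\C(\G)$ consist of the summands of finite sums of shifts of objects of $\G$. For $n\ge2$, let $\thick^n_\C(\G)$ consist of the summands of objects $Y$ admitting an exact triangle $Y_1\to Y\to Y_2\to\Sigma Y_1$ with $Y_1\in\thick^1_\C(\G)$ and $Y_2\in\thick^{n-1}_\C(\G)$. Then
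$$\level^\G_\C(X)=\inf\{n\mid X\in\thick^n_\C(\G)\}.$$
Level is subadditive in exact triangles. Exact functors do not increase it, and fully faithful ones preserve it \cite[Proposition 3.15]{DLS}. A morphism \emph{factors through} a subcategory if it factors through one of its objects.
\end{chunk}

\begin{chunk}\label{ringaction}
\textbf{Ring actions.} Let $R$ be a graded-commutative ring, and let $\Spec(R)$ be its space of homogeneous primes. The category $\C$ is \emph{$R$-linear} if it is given a homomorphism from $R$ to its graded center. A homogeneous $r\in R$ then yields natural maps $r_Y\colon\Sigma^{-|r|}Y\to Y$. The localization $\C_\p$ is the quotient of $\C$ by the objects $W$ with $r_W=0$ for some homogeneous $r\notin\p$. For categories of compact objects, this is the localization used in \cite{DLS}; see \cite[3.3]{DLS}.
\end{chunk}

\begin{chunk}\label{ttaction}
\textbf{Tensor actions.} Let $\K$ be an essentially small rigid tensor triangulated category, with Balmer spectrum $\Spc(\K)$ \cite{Balmer}. An \emph{action} of $\K$ on $\C$ is a functor $\otimes\colon\K\times\C\to\C$ that is exact in each variable and coherently associative and unital \cite{Stevenson13}. For $x\in\Spc(\K)$, set
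$$\C_x=\C/\thick\{P\otimes Y\mid Y\in\C,\ x\notin\supp P\},\qquad \ell_X(x)=\level^\G_{\C_x}(X).$$
\end{chunk}

\begin{chunk}\label{idem}
\textbf{Localization functors.} Suppose $\K=\T^c$, where $\T$ is rigidly-compactly generated, and suppose $\Spc(\K)$ is Noetherian. For each specialization closed subset $W$ there is a localization triangle
$$\Gamma_WF\to F\to L_WF\to\Sigma\Gamma_WF,$$
where the kernel of $L_W$ is generated by the compact objects supported in $W$. Both functors are given by tensoring with idempotents. One has $\Gamma_W\Gamma_{W'}\cong\Gamma_{W\cap W'}$ and $L_WL_{W'}\cong L_{W\cup W'}$; see \cite{BF}. Every morphism from a compact object to $\Gamma_WF$ factors through a compact object supported in $W$; see \cite[Section 2]{Neeman92}.

Put $Z(x)=\{y\mid x\notin\overline{\{y\}}\}$ and $L_x=L_{Z(x)}$. It follows that a morphism $g$ with compact source and $L_xg=0$ factors through a compact object whose support misses $x$.
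\end{chunk}

\begin{chunk}
\textbf{Schemes.} For a Noetherian scheme $S$, let $\D(S)$ be the derived category of quasi-coherent sheaves, graded cohomologically. It is equivalent to the derived category of complexes with quasi-coherent cohomology \cite[Tag 09T4]{Stacks}. It is an instance of \ref{idem}, with compact objects $\Perf(S)$ and spectrum $S$ \cite{Balmer}. The functor $L_x$ is restriction to $\Spec(\cO_{S,x})$ followed by direct image. We write $\cH^i(F)$ for cohomology sheaves and $\h^i(S,F)$ for hypercohomology.
\end{chunk}

\section{Openness with respect to levels}\label{S3}

We begin with the most general form of openness.

\begin{theorem}\label{open}
Let $\C$ be a triangulated category, and let $(\cN_x)_{x\in T}$ be a family of thick subcategories indexed by a topological space $T$. The following are equivalent.
\begin{enumerate}
\item For each $W\in\C$, the set $\{x\mid W\in\cN_x\}$ is open.
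\item For all $X$, $\G$, and $n$, the set $\{x\mid\level^\G_{\C/\cN_x}(X)\le n\}$ is open.
\end{enumerate}
In particular, the function $\ell_X$ of \ref{ttaction} is upper semicontinuous.
\end{theorem}

\begin{proof}
Condition (1) is the case $n=0$ of (2). Assume (1), and suppose that $X$ has level at most $n$ in $\C/\cN_x$. The category $\cN_x$ is the directed union of the subcategories $\thick(W)$ with $W\in\cN_x$. By the calculus of fractions, any finite collection of morphisms in $\C/\cN_x$, together with finitely many equations among them, lifts to some $\C/\thick(W)$. This applies to isomorphisms and direct sum decompositions. It also applies to exact triangles, since these are the triangles isomorphic to images of exact triangles of $\C$.

Membership in $\thick^n(\G)$ is witnessed by finitely many such data. Hence $X$ has level at most $n$ in $\C/\thick(W)$ for some $W\in\cN_x$. The same bound then holds on the open neighborhood $\{y\mid W\in\cN_y\}$ of $x$.

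In \ref{ttaction}, an object that vanishes in $\C_x$ is built from finitely many objects $P\otimes Y$ with $x\notin\supp P$. Since supports are closed, (1) holds.
\end{proof}

To compare local and global levels, we need to know which fractions are required.

\begin{chunk}\label{denominators}
A \emph{system of denominators} on $\C$ is a class $\cD$ of morphisms of exact functors $u\colon Q_u\to\id_\C$ that contains the identity and satisfies the following.
\begin{enumerate}
\item[(D1)] For $u,v\in\cD$, the morphism with components $u_Y\circ v_{Q_uY}$ is isomorphic to a member of $\cD$.
\item[(D2)] For $u\in\cD$ and $Y\in\C$, there is $v\in\cD$ with $v_{\cone(u_Y)}=0$.
\end{enumerate}
Let $\cN$ consist of the objects $W$ with $v_W=0$ for some $v\in\cD$. By naturality,
\begin{equation}\label{kill}
v_W=0\quad\Longrightarrow\quad g\circ v_Y=0\ \text{ for every } g\colon Y\to W.
\end{equation}
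\end{chunk}

\begin{lemma}\label{fractions}
The subcategory $\cN$ is thick. Each morphism $Y\to Y'$ in $\C/\cN$ has the form $f\circ u_Y^{-1}$, with $f$ in $\C$ and $u\in\cD$. A morphism $f\colon Y\to Y'$ of $\C$ vanishes in $\C/\cN$ if and only if $f\circ u_Y=0$ for some $u\in\cD$.
\end{lemma}

\begin{proof}
Clearly $\cN$ is closed under shifts and summands. Let $W_1\to W_2\to W_3\to\Sigma W_1$ be exact, with $v_{W_1}=0$ and $u_{W_3}=0$. By \eqref{kill}, $u_{W_2}$ factors through $W_1$. Applying \eqref{kill} again gives $u_{W_2}\circ v_{Q_uW_2}=0$, so $W_2\in\cN$ by (D1).

By (D2), each $u_Y$ is invertible in $\C/\cN$. If $s\colon Y''\to Y$ has its cone in $\cN$, then some $u_Y$ factors through $s$, by \eqref{kill}. The remaining assertions now follow from the calculus of fractions.
\end{proof}

\begin{proposition}\label{criterion}
Assume that $Q_u(\G)\subseteq\thick^1_\C(\G)$ for all $u\in\cD$. Then $\level^\G_{\C/\cN}(X)\le n$ if and only if $u_X$ factors through $\thick^n_\C(\G)$ for some $u\in\cD$.
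\end{proposition}

\begin{proof}
If $u_X$ factors through $Y$, then $X$ is a summand of $Y$ in $\C/\cN$. This proves one implication. For the other, note that each $Q_u$ preserves each $\thick^n_\C(\G)$.

We claim that every object of $\thick^n_{\C/\cN}(\G)$ is a summand, in $\C/\cN$, of an object of $\thick^n_\C(\G)$. This is clear for $n\le1$. For larger $n$, take a defining triangle $Y_1\to Y\to Y_2\to\Sigma Y_1$ in $\C/\cN$. By induction, after adding split triangles we may assume $Y_1\in\thick^1_\C(\G)$ and $Y_2\in\thick^{n-1}_\C(\G)$. Write the connecting morphism as $f\circ u_{Y_2}^{-1}$, with $f\colon Q_uY_2\to\Sigma Y_1$ in $\C$. Then $Y$ is isomorphic in $\C/\cN$ to $\Sigma^{-1}\cone(f)$, which lies in $\thick^n_\C(\G)$. This proves the claim.

Now suppose $X$ has level at most $n$ in $\C/\cN$. Choose $Y\in\thick^n_\C(\G)$ and morphisms $a\colon X\to Y$ and $b\colon Y\to X$ in $\C/\cN$ with $ba=\id_X$. Replacing $Y$ by a suitable $Q_uY$, we may assume that $b$ is a morphism of $\C$. Write $a=a'\circ v_X^{-1}$. Then $ba'-v_X$ vanishes in $\C/\cN$, so $(ba'-v_X)\circ w_{Q_vX}=0$ for some $w\in\cD$. Thus $v_X\circ w_{Q_vX}$ factors through $Y$, and (D1) finishes the proof.
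\end{proof}

All our examples come from the following observation.

\begin{lemma}\label{nilpotence}
Let $\C$ be $\mathbb Z[t]$-linear, with $|t|=0$. Suppose that $t$ acts as zero on each object of $\G$, and that $\cone(t_X)\in\G$. Then a morphism $f\colon Y\to X$ factors through $\thick^n_\C(\G)$ if and only if $t^nf=0$. In particular, $\level^\G_\C(X)=\inf\{n\mid t^n_X=0\}$.
\end{lemma}

\begin{proof}
By induction, $t^n$ acts as zero on $\thick^n_\C(\G)$. Conversely, if $t^nf=0$, then $f$ factors through $\Sigma^{-1}\cone(t^n_X)$. This object lies in $\thick^n_\C(\G)$ by the octahedral axiom.
\end{proof}

\begin{theorem}\label{affine}
Let $R$ be a graded-commutative ring, $\C$ an $R$-linear triangulated category, $X\in\C$, and $\G\subseteq\C$. The homogeneous $r\in R$ for which $r_X$ factors through $\thick^n_\C(\G)$ are the homogeneous elements of a graded ideal $I_n$. Moreover:
\begin{enumerate}
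\item $\level^\G_{\C_\p}(X)\le n$ if and only if $I_n\nsubseteq\p$.
\item $\level^\G_\C(X)=\max_\p\level^\G_{\C_\p}(X)$, and the maximum is attained at a maximal graded ideal, even when it is infinite.
\item For every chain $J_0\subseteq J_1\subseteq\cdots$ of graded ideals of $R$, there are $\C$, $X$, and $\G$ with $I_n=J_n$ for all $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
The first assertion holds because $\thick^n_\C(\G)$ is closed under finite sums and shifts.

(1) The homogeneous elements $r\notin\p$ of even degree form a system of denominators; (D2) holds because $r^2$ annihilates $\cone(r_Y)$. The associated quotient is $\C_\p$, and each functor $Q_r$ is a shift. Apply Proposition \ref{criterion}, squaring elements of odd degree.

(2) Let $N=\level^\G_\C(X)$. All local levels are at most $N$, so we may assume $N>0$. For $n<N$ we have $1\notin I_n$. Hence $\bigcup_{n<N}I_n$ is a proper graded ideal, and it lies in a maximal graded ideal $\m$. By (1), the level at $\m$ is at least $N$.

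(3) Regard $R[t]$, with $|t|=0$, as a DG ring with zero differential, and let $\C$ be its derived category. Put $X=\bigoplus_{n\ge0}(R/J_n)t^n$ and $\G=\{\cone(t_X)\}$. Multiplication by $t$ is null-homotopic on this mapping cone. By Lemma \ref{nilpotence}, $r\in I_n$ if and only if $rt^n$ acts as zero on $X$ in $\C$. This holds when $r\in J_n$, and the converse follows by taking cohomology.
\end{proof}

\begin{remark}
For non-compact objects, the localization in \ref{ringaction} differs from the Bousfield localization considered in \cite[3.2]{DLS}. Openness fails for the latter: $\mathbb Q$ is perfect over $\mathbb Z_\p$ only for $\p=0$.
\end{remark}

The next result is proved in \cite[Corollaries 4.9 and 4.10, Theorem 1.2]{DLS} under the further assumption that the graded ring underlying $A$ is Noetherian. We use the homological notation of that paper. A DG module $D\in\D^f_b(A)$ is \emph{point-wise dualizing} if $\RHom_A(-,D)$ preserves $\D^f_b(A)$ and the biduality maps are isomorphisms there.

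\begin{corollary}\label{DG}
Let $A$ be a non-negative commutative DG ring with $\h_0(A)$ Noetherian and $\h(A)$ finitely generated over it. Let $X\in\D^f_b(A)$ and $\G\subseteq\D^f_b(A)$.
\begin{enumerate}
\item The function $\p\mapsto\level^{\G_\p}_{\D^f_b(A_\p)}(X_\p)$ on $\Spec(\h_0(A))$ is upper semicontinuous, and its maximum is the level of $X$.
\item If $A$ has a point-wise dualizing DG module $D$, then the set of $\p$ for which $X_\p$ has finite injective dimension is open.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Morphisms in $\D^f_b(A)$ localize \cite[4.1]{DLS}. By Lemma \ref{fractions}, the functor $\D^f_b(A)_\p\to\D^f_b(A_\p)$ is therefore fully faithful, and Theorem \ref{affine} applies.

(2) By \cite[Proposition 6.5]{DLS}, $D_\p$ is point-wise dualizing over $A_\p$ and has finite injective dimension. In view of (1), it suffices to show that $X_\p$ lies in $\thick(D_\p)$ whenever it has finite injective dimension. Let $\kappa$ be the residue field at $\p$, and put $(-)^\dagger=\RHom_{A_\p}(-,D_\p)$. The complex
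$$\RHom_{A_\p}(X_\p^\dagger,\kappa^\dagger)\cong\RHom_{A_\p}(\kappa,X_\p)$$
is bounded, and $\kappa^\dagger$ is a nonzero sum of shifts of $\kappa$. Hence $\RHom_{A_\p}(X_\p^\dagger,\kappa)$ is bounded, which forces $X_\p^\dagger$ to be perfect \cite[Remark B.10]{AINSW}. Thus $X_\p\cong X_\p^{\dagger\dagger}\in\thick(D_\p)$.
\end{proof}

\section{Levels over the Balmer spectrum}\label{S4}

In this section $\K$ acts on $\C$ as in \ref{ttaction}. For $u\colon Q\to\one$ in $\K$, let $U(u)$ be the complement of $\supp\cone(u)$. It is an open subset of $\Spc(\K)$.

\begin{chunk}\label{ample}
Call a class $\V\subseteq\K$ \emph{ample} if it contains $\one$, is closed under tensor products, and has the following property. Whenever $x\notin\supp P$, there is $u\colon Q\to\one$ with $Q\in\V$, $x\in U(u)$, and $u\otimes P=0$. A subcategory $\G\subseteq\C$ is \emph{$\V$-stable} if $\V\otimes\G\subseteq\thick^1_\C(\G)$. It is \emph{stable} if this holds for some ample class $\V$.

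The class $\K$ itself is ample: take for $u$ the fibre of the coevaluation $\one\to P^\vee\otimes P$. If $\mathcal L$ is an ample line bundle on a Noetherian scheme $S$, then $\{\mathcal L^{-n}\mid n\ge0\}$ is ample in $\Perf(S)$. Indeed, choose a section $s$ of a power of $\mathcal L$ such that $s(x)\ne0$ and $P$ is acyclic on $\{s\neq0\}$. A power of $s$ then annihilates $P$; see \cite[Lemma 1]{Olander}. The same argument applies to ample families of line bundles.
\end{chunk}

Fix an ample class $\V$. A \emph{denominator at $x$} is a morphism $u\colon Q\to\one$ with $Q\in\V$ and $x\in U(u)$.

\begin{lemma}\label{ttcriterion}
The morphisms $u\otimes-$, for $u$ a denominator at $x$, form a system of denominators with quotient $\C_x$. If $\G$ is $\V$-stable, then $\ell_X(x)\le n$ if and only if $u\otimes X$ factors through $\thick^n_\C(\G)$ for some denominator $u$ at $x$.
\end{lemma}

\begin{proof}
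A tensor product of denominators at $x$ is another one, which gives (D1). If $x\notin\supp P$, then some denominator annihilates all objects $P\otimes Y$. Taking $P=\cone(u)$ gives (D2). Conversely, if $u\otimes W=0$, then $W$ is a summand of $\cone(u)\otimes W$. So the quotient is $\C_x$, and Proposition \ref{criterion} applies.
\end{proof}

\begin{chunk}\label{zero}
Suppose that $\Spc(\K)$ is Noetherian. By Lemma \ref{ttcriterion}, the open set $\{\ell_X=0\}$ is covered by finitely many sets $U(u_i)$ with $u_i\otimes X=0$. Put $C=\bigotimes_i\cone(u_i)$, and let $\iota\colon\one\to C$ be the product of the canonical maps. The support of $C$ misses $\{\ell_X=0\}$. Moreover, $\iota\otimes X$ is a composite of split monomorphisms, and so is split.
\end{chunk}

The next result reduces a bound on levels in $\C$ to a vanishing problem in $\K$. It is a finite substitute for an Adams resolution, and it needs neither coproducts nor an enhancement of $\C$.

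\begin{proposition}\label{adams}
Let $\iota\colon\one\to C$ be a morphism in $\K$ such that $\iota\otimes X$ is a split monomorphism, and let $n\ge0$. For each $P\in\K$ and $1\le k\le n$, suppose given a morphism $v_k(P)\colon V_k(P)\to P$ such that $v_k(P)\otimes X$ factors through $\thick^k_\C(\G)$. Then there is a sequence $\one\to P_0\to P_1\to\cdots$ in $\K$ with these properties.
\begin{enumerate}
\item Each $P_a$ has $C$ as a tensor factor.
\item $t^k\circ v_k(P_a)=0$ for all $a\ge0$ and $1\le k\le n$.
\item If the composite $\one\to P_N$ is zero, then $\level^\G_\C(X)\le N$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\rho\colon C\otimes X\to X$ be a retraction of $\iota\otimes X$. Along with the $P_m$, we construct a sequence $X=X_0\to X_1\to\cdots$ whose arrows have cones in $\thick^1_\C(\G)$, and maps $\phi_m\colon P_m\otimes X\to X_m$ that commute with $t$. We require:
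\begin{itemize}
\item[$(*_m)$] If $a\le m<a+k$, then the composite $V_k(P_a)\otimes X\to P_m\otimes X\to X_m$ factors through $\thick_\C^{a+k-m}(\G)$.
\end{itemize}
For $a=m$ this holds by hypothesis. Start with $P_0=C$, the map $\iota$, and $\phi_0=\rho$.

Suppose the construction is done up to $m$. For each of the finitely many pairs $(a,k)$ in $(*_m)$, choose a factorization through an object $Y\in\thick_\C^{a+k-m}(\G)$. After adding a summand to $Y$, there is an exact triangle $Y'\to Y\to Y''\to\Sigma Y'$ with $Y'\in\thick^1_\C(\G)$ and $Y''\in\thick_\C^{a+k-m-1}(\G)$. Let $X_{m+1}$ be the cone of the map $\bigoplus Y'\to X_m$, the sum being over all pairs. Each map $Y\to X_{m+1}$ then factors through the corresponding $Y''$. In particular, $V_k(P_a)\otimes X\to X_{m+1}$ is zero when $a+k=m+1$.

Let $P'$ be the cone of $\bigoplus_{a+k=m+1}V_k(P_a)\to P_m$. Since $-\otimes X$ is exact, the map $P_m\otimes X\to X_{m+1}$ extends to $\phi'\colon P'\otimes X\to X_{m+1}$. Set $P_{m+1}=P'\otimes C$. Let $t$ be the map $P_m\to P'$ followed by $P'\otimes\iota$, and set $\phi_{m+1}=\phi'\circ(P'\otimes\rho)$. Then $(*_{m+1})$ holds, and the construction gives (1) and (2).

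The composite $X\to P_N\otimes X\to X_N$ equals $t^N$. If it is zero, then $\Sigma X$ is a summand of its cone. That cone lies in $\thick^N_\C(\G)$ by the octahedral axiom, which proves (3).
\end{proof}

\begin{lemma}\label{chain}
In the setting of \ref{idem}, let $\ell\colon\Spc(\K)\to\N$ be a function. Let $F_0\to F_1\to\cdots$ be a sequence in $\T$ such that $L_x$ annihilates $t^{\ell(x)}\colon F_a\to F_{a+\ell(x)}$ for all $a$ and $x$. If $\xi\colon\one\to F_0$ satisfies $t^N\xi\ne0$, then there is a chain $x_0,\dots,x_r$ with $\sum_i\ell(x_i)>N$.
\end{lemma}

\begin{proof}
We choose closed sets $\Spc(\K)=Y_{-1}\supseteq Y_0\supseteq\dots\supseteq Y_N$ and maps $g_m\colon\one\to\Gamma_{Y_m}F_m$ recursively. Put $h_0=\xi$, and $h_m=tg_{m-1}\colon\one\to\Gamma_{Y_{m-1}}F_m$ for $m\ge1$. Let $Y_m$ be minimal among the closed subsets $Y\subseteq Y_{m-1}$ such that $h_m$ lifts to $\Gamma_YF_m$, and let $g_m$ be a lift.

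For $y\in Y_m$ we have $L_yg_m\ne0$. Otherwise $g_m$ would factor through a compact object whose support $Y'$ misses $y$. It would then lift to $\Gamma_{Y'\cap Y_m}F_m$, contradicting minimality.

Since $t^N\xi\ne0$, the set $Y_N$ is nonempty. Choose a generic point $y_N$ of one of its irreducible components. Going backwards, let $y_m$ be the generic point of a component of $Y_m$ containing $y_{m+1}$. The distinct points among $y_N,\dots,y_0$ form a chain.

Suppose $y_a=y_b=y$ with $a\le b$. Since $y$ is generic in $Y_a$ and lies in $Y_b$, we have $Y_a\subseteq Z(y)\cup Y_b$. The cone $L_{Y_b}\Gamma_{Y_a}F_b$ of the map $\Gamma_{Y_b}F_b\to\Gamma_{Y_a}F_b$ is therefore annihilated by $L_y$. This map sends $g_b$ to $t^{b-a}g_a$. It follows that $L_y(t^{b-a}g_a)\ne0$, so $b-a<\ell(y)$. Thus each point $y$ occurs at most $\ell(y)$ times among the $N+1$ points $y_m$.
\end{proof}

\begin{theorem}\label{tt}
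Let $\K=\T^c$ be as in \ref{idem}, acting on a triangulated category $\C$, and let $\G\subseteq\C$ be $\K$-stable. For each $X\in\C$,
$$\level^\G_\C(X)\le\sup\{\ell_X(x_0)+\dots+\ell_X(x_r)\mid x_0,\dots,x_r\text{ is a chain in }\Spc(\K)\}.$$
\end{theorem}

\begin{proof}
We may assume that the supremum is a finite number $N$. For $1\le k\le N$, use Lemma \ref{ttcriterion} to cover $\{\ell_X\le k\}$ by finitely many sets $U(u_i)$, where $u_i\colon Q_i\to\one$ and $u_i\otimes X$ factors through $\thick^k_\C(\G)$. Let $v_k(P)\colon\bigoplus_iP\otimes Q_i\to P$ have components $P\otimes u_i$. By stability, $v_k(P)\otimes X$ factors through $\thick^k_\C(\G)$. Moreover, $L_xv_k(P)$ is a split epimorphism whenever $\ell_X(x)\le k$.

Apply Proposition \ref{adams}, with $\iota$ as in \ref{zero}. By its parts (1) and (2), the resulting sequence satisfies the hypothesis of Lemma \ref{chain} for $\ell_X$. Hence $\one\to P_N$ is zero, and part (3) gives the result.
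\end{proof}

By Theorems \ref{main} and \ref{proper} below, this bound is attained for every upper semicontinuous function $S\to\N$ when $\K=\Perf(S)$ and $S$ is proper over a field.

\section{The local-global principle on schemes}\label{S5}

From now on, $S$ is a Noetherian scheme with affine diagonal, and $\ell\colon S\to\N$ is upper semicontinuous. Since $S$ is quasi-compact, $\ell$ is bounded.

\begin{chunk}\label{germs}
Let $\V\subseteq\Perf(S)$ be ample, $x\in S$, and $F\in\D(S)$. Then:
\begin{enumerate}
\item Each germ in $\cH^0(F)_x$ has the form $g_x\circ u_x^{-1}$, where $u\colon Q\to\cO_S$ is a denominator at $x$ and $g\colon Q\to F$.
\item If $Q$ is perfect and $g\colon Q\to F$ has $g_x=0$, then $g\circ(u\otimes Q)=0$ for some denominator $u$ at $x$.
\end{enumerate}
Indeed, a morphism from a perfect complex to a shift of $\Gamma_{Z(x)}F$ factors through a perfect complex whose support misses $x$. It is therefore annihilated by a denominator. Both assertions now follow from the triangle $\Gamma_{Z(x)}F\to F\to L_xF\to\Sigma\Gamma_{Z(x)}F$.
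\end{chunk}

\begin{example}\label{stalks}
Let $p\colon S'\to S$ be an affine morphism of Noetherian schemes. The category $\C=\D^b(\coh S')$ is $S$-linear. For $Y,Y'\in\C$, put $E=p_*\mathsf R\mathcal{H}om(Y,Y')$. Then $\Hom(Q\otimes Y,Y')=\Hom(Q,E)$ for $Q\in\Perf(S)$. Also, $\cH^0(E)_x$ is the group of morphisms between the restrictions of $Y$ and $Y'$ to $S'_x=S'\times_S\Spec(\cO_{S,x})$. By \ref{germs} and Lemma \ref{fractions}, the functor $\C_x\to\D^b(\coh S'_x)$ is fully faithful. So $\ell_X(x)$ is the level of the restriction of $X$ to $S'_x$.
\end{example}

\begin{chunk}\label{nu}
An \emph{$\ell$-tower} is a sequence $F_0\to F_1\to\cdots$ in $\D(S)$ such that
$$t^{\ell(x)}\colon\cH^*(F_a)_x\to\cH^*(F_{a+\ell(x)})_x$$
is zero for all $a$ and $x$. Define $\nu_S(\ell)$ to be the least $N$ such that the map $\h^0(S,F_0)\to\h^0(S,F_N)$ is zero for every $\ell$-tower. We shall see that such an $N$ exists.
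\end{chunk}

\begin{chunk}\label{koszul}
Choose affine open sets $U_1,\dots,U_c$ covering $S$ and weights $k_1,\dots,k_c\in\N$ such that
$$\ell(x)=\min\{k_j\mid x\in U_j\}.$$
To do so, cover each set $\{\ell\le k\}$ with $k\le\max\ell$ by finitely many affine open subsets, and give them weight $k$. Let $\cI_j$ be the ideal of $S\setminus U_j$. For $\sigma\subseteq\{1,\dots,c\}$, put
$$U_\sigma=\bigcap_{j\in\sigma}U_j,\qquad\cI_\sigma=\prod_{j\in\sigma}\cI_j,\qquad k_\sigma=\sum_{j\in\sigma}k_j.$$
Thus $U_\emptyset=S$, and $U_\sigma$ is affine for $\sigma\ne\emptyset$.

Consider the Koszul complex over $\cO_S[t]$ with generators $e_j$ and differential $de_j=t^{k_j}$. For $n\ge1$ it has the subcomplex
$$K(n)=\bigoplus_\sigma\cI_\sigma^n[t]\,e_\sigma,$$
where $e_\sigma$ is the exterior monomial, of cohomological degree $-|\sigma|$. Give $t$ weight $1$ and $e_j$ weight $k_j$. The part $K(n)_m$ of weight $m$ is a bounded complex of coherent sheaves on $S$, and multiplication by $t$ gives a sequence $K(n)_0\to K(n)_1\to\cdots$. Let $\epsilon_m\in\h^0(S,K(n)_m)$ be the class of $t^me_\emptyset$.

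Over $U_j$, multiplication by $e_j$ preserves $K(n)$ and is a null-homotopy of $t^{k_j}$. Hence the sequence is an $\ell$-tower, and it even satisfies the hypothesis of Lemma \ref{chain}. For $m\ge\sum_jk_j$, the map $t\colon K(n)_m\to K(n)_{m+1}$ is an isomorphism, so $K(n)_m$ is acyclic.
\end{chunk}

These towers suffice to compute $\nu_S(\ell)$. This is the step that turns vanishing on cohomology sheaves into actual null-homotopies.

\begin{proposition}\label{universal}
Let $(F_m)$ be an $\ell$-tower and $\xi\in\h^0(S,F_0)$. For some $n$, there is a morphism of towers $K(n)_\bullet\to F_\bullet$ sending $\epsilon_0$ to $\xi$. Consequently, $\nu_S(\ell)$ is finite, and it is the least $N$ such that $\epsilon_N=0$ in $\h^0(S,K(n)_N)$ for all $n$.
\end{proposition}

\begin{proof}
Replace each $F_m$ by a K-injective complex of quasi-coherent sheaves. Then the arrows $t$ are represented by chain maps, and $\xi$ by a global cycle. Write $de_\sigma=\sum_{j\in\sigma}\operatorname{sgn}(j,\sigma)\,t^{k_j}e_{\sigma\setminus j}$. We construct sections $b_\sigma\in\Gamma(U_\sigma,F_{k_\sigma}^{-|\sigma|})$ with $b_\emptyset=\xi$ and
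\begin{equation}\label{cocycle}
db_\sigma=\sum_{j\in\sigma}\operatorname{sgn}(j,\sigma)\,t^{k_j}b_{\sigma\setminus j}\quad\text{on }U_\sigma,
\end{equation}
by induction on $|\sigma|$. For $\sigma\ne\emptyset$, let $k=\min_{j\in\sigma}k_j$ and put
$$z=\sum_{j\in\sigma}\operatorname{sgn}(j,\sigma)\,t^{k_j-k}b_{\sigma\setminus j}\in\Gamma(U_\sigma,F_{k_\sigma-k}^{1-|\sigma|}).$$
By the equations already established, $dz$ is a sum of terms $\pm t^{k_i+k_j-k}b_{\sigma\setminus\{i,j\}}$, and these cancel in pairs. So $z$ is a cycle. On $U_\sigma$ we have $\ell\le k$, so $t^k$ is zero on cohomology sheaves there. Since $U_\sigma$ is affine, $t^kz$ is a boundary. Choose $b_\sigma$ with $db_\sigma=t^kz$.

For every quasi-coherent sheaf $M$, Deligne's formula \cite[Tag 01YB]{Stacks} gives
$$\varinjlim_n\Hom(\cI_\sigma^n,M)\cong\Gamma(U_\sigma,M).$$
For large $n$, each $b_\sigma$ therefore extends to a map $\cI^n_\sigma\to F_{k_\sigma}^{-|\sigma|}$. After increasing $n$, these maps satisfy the finitely many equations \eqref{cocycle} on all of $S$. Their $t$-linear extension is the required morphism. The last assertion follows from this and \ref{koszul}.
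\end{proof}

\begin{theorem}\label{main}
Let $S$ be a Noetherian scheme with affine diagonal.
\begin{enumerate}
\item Let $\C$ be $S$-linear, $\G\subseteq\C$ stable, and $X\in\C$. If $\ell_X$ takes finite values, then $\max\ell_X\le\level^\G_\C(X)\le\nu_S(\ell_X)$.
\item Let $\C=\D^b(\coh\A^1_S)$, and let $\G=i_*\D^b(\coh S)$, where $i$ is the zero section. Then $\G$ is $\Perf(S)$-stable. For every upper semicontinuous $\ell\colon S\to\N$ and every $N$ with $\max\ell\le N\le\nu_S(\ell)$, there is $X\in\C$ with $\ell_X=\ell$ and $\level^\G_\C(X)=N$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The first inequality is clear. Let $\G$ be $\V$-stable, with $\V$ ample. Given $P\in\Perf(S)$ and $1\le k\le\max\ell_X$, we construct a morphism $v_k(P)$ as in Proposition \ref{adams} that is surjective on cohomology at every point of $\{\ell_X\le k\}$.

Let $x$ be such a point. By Lemma \ref{ttcriterion}, there is a denominator $u\colon Q\to\cO_S$ at $x$ such that $u\otimes X$ factors through $\thick^k_\C(\G)$. By \ref{germs}(1), each element of $\cH^*(P)_x$ is in the image of some $g\colon\Sigma^jQ'\to P$ with $Q'\in\V$. It is then in the image of $g'=g\circ(\Sigma^jQ'\otimes u)$. By stability, $g'\otimes X$ factors through $\thick^k_\C(\G)$. Since $\cH^*(P)$ is coherent, finitely many such maps $g'$ are jointly surjective on cohomology near $x$. By quasi-compactness, finitely many suffice on all of $\{\ell_X\le k\}$. Let $v_k(P)$ be their sum.

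Apply Proposition \ref{adams}, with $\iota$ as in \ref{zero}. By its parts (1) and (2), the sequence $(P_m)$ is an $\ell_X$-tower. Hence $\cO_S\to P_N$ is zero for $N=\nu_S(\ell_X)$, and part (3) gives the second inequality.

(2) Stability follows from the projection formula. If $N=0$, take $X=0$. Otherwise, Proposition \ref{universal} provides $n$ with $\epsilon_{N-1}\ne0$ in $\h^0(S,K(n)_{N-1})$. Let $X$ be the mapping cone of $t^N$ on $K(n)$, viewed as a complex on $\A^1_S$. Since $t$ is injective on the terms of $X$, we have $\cone(t_X)\cong X/tX\in\G$. By Lemma \ref{nilpotence} and Example \ref{stalks}, the global and local levels of $X$ are the nilpotence orders of $t$ on $X$ and on its restrictions to the schemes $\A^1_{\cO_{S,x}}$.

Multiplication by $t^N$ is null-homotopic on $X$. On the other hand, $X$ is graded by weight, and it agrees with $K(n)$ in weights less than $N$. So $t^{N-1}e_\emptyset$ is nonzero in $\h^0(\A^1_S,X)=\bigoplus_m\h^0(S,X_m)$. Thus $X$ has level $N$.

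Over $\cO_{S,x}$, multiplication by $t^{\ell(x)}$ is null-homotopic on $X$, by \ref{koszul}. Since $N\ge\ell(x)$, the module
$$\cH^0(X)_x=\cO_{S,x}[t]\Big/\Bigl((t^N)+\sum_j\cI_{j,x}^n\,t^{k_j}\cO_{S,x}[t]\Bigr)$$
surjects onto $\kappa(x)[t]/(t^{\ell(x)})$. No smaller power of $t$ can therefore act as zero, and $\ell_X(x)=\ell(x)$.
\end{proof}

\section{Computation of the optimal bound}\label{S6}

For a closed subset $Z\subseteq S$, let $\cd(Z)$ be the largest $p$ such that $\h^p(S,M)\ne0$ for some quasi-coherent sheaf $M$ supported on $Z$, and put $\cd(\emptyset)=-1$. This is the usual cohomological dimension of the reduced scheme $Z$. It is finite by \v Cech theory. Our lower bounds come from Yoneda products.

\begin{lemma}\label{yoneda}
Let $M_0,\dots,M_r$ be quasi-coherent sheaves on $S$, with extensions $0\to M_i\to E_i\to M_{i-1}\to0$ for $1\le i\le r$. Assume that the composite of the connecting maps
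$$\h^0(S,M_0)\to\h^1(S,M_1)\to\dots\to\h^r(S,M_r)$$
is nonzero. If $\ell\ge w_i\ge1$ on the support of $M_i$, then $\nu_S(\ell)\ge w_0+\dots+w_r$.
\end{lemma}

\begin{proof}
Form a sequence consisting of $w_0$ copies of $M_0$, then $w_1$ copies of $\Sigma M_1$, and so on up to $w_r$ copies of $\Sigma^rM_r$, followed by zeros. Use identity maps within each block, and the extension classes between blocks. The latter are zero on cohomology sheaves. If $\ell(x)$ consecutive arrows stay within block $i$, then $\ell(x)<w_i$, so $(M_i)_x=0$. Hence this is an $\ell$-tower. By assumption, $t^{w_0+\dots+w_r-1}$ is nonzero on $\h^0(S,M_0)$.
\end{proof}

\begin{theorem}\label{cdbound}
Put $Z_k=\{x\mid\ell(x)>k\}$. Then
$$\nu_S(\ell)\le\sum_{k\ge0}(1+\cd Z_k).$$
Equality holds if $\ell$ takes at most one nonzero value.
\end{theorem}

\begin{proof}
For $p\ge0$, let $m_p$ be the number of $k$ with $\cd Z_k\ge p$. Then $\cd Z_{m_p}<p$, and $\sum_pm_p=\sum_k(1+\cd Z_k)$. Write $K=K(n)$. The image of
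$$t^{m_p}\colon\cH^{-p}(K_a)\to\cH^{-p}(K_{a+m_p})$$
is supported on $Z_{m_p}$, so this map induces zero on $\h^p(S,-)$. Consider the natural exact sequences
$$\h^0(S,\tau^{\le-p-1}K_a)\to\h^0(S,\tau^{\le-p}K_a)\to\h^p(S,\cH^{-p}(K_a)).$$
They show that if $\epsilon_a$ lifts to $\tau^{\le-p}K_a$, then $\epsilon_{a+m_p}$ lifts to $\tau^{\le-p-1}K_{a+m_p}$. Each $K_a$ is concentrated in degrees $[-c,0]$. Hence $\epsilon_N=0$ for $N=\sum_pm_p$, and Proposition \ref{universal} gives the inequality.

Now suppose that $\ell$ equals $w\ge1$ on $Z_0\ne\emptyset$, and let $r=\cd Z_0$. Choose a quasi-coherent sheaf $M_r$ on the reduced scheme $Z_0$ with $\h^r(M_r)\ne0$. For $i=r,\dots,1$, embed $M_i$ in an injective quasi-coherent sheaf on $Z_0$, and let $M_{i-1}$ be the cokernel. The connecting maps are surjective, so Lemma \ref{yoneda} gives $\nu_S(\ell)\ge w(r+1)$. The case $\ell=0$ is immediate.
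\end{proof}

On a proper scheme over a field, the Yoneda product can be made to follow any prescribed flag. We use duality in the following form \cite[Tag 0FVU]{Stacks}. If $Y$ is proper of dimension $i$ over a field $\kappa$, there are a nonzero coherent sheaf $\omega$ and a trace $\h^i(Y,\omega)\to\kappa$ that induce isomorphisms $\Hom(M,\omega)\cong\Hom_\kappa(\h^i(Y,M),\kappa)$ for all quasi-coherent $M$. In particular, $\h^i(Y,\omega)\ne0$.

\begin{lemma}\label{flag}
Let $Y'\subset Y$ be irreducible closed subsets, of dimensions $i-1$ and $i\ge1$, in a proper scheme over a field. Let $M$ be a coherent sheaf supported on $Y$, and let $\alpha\in\h^i(M)$. Then there is an extension $0\to M\to E\to M'\to0$, with $M'$ coherent and supported on $Y'$, such that $\alpha$ is in the image of the connecting map $\h^{i-1}(M')\to\h^i(M)$.
\end{lemma}

\begin{proof}
Give $Y$ a scheme structure for which $M$ is an $\cO_Y$-module. Let $\mathcal J$ be the ideal of $Y'$, and let $j\colon Y\setminus Y'\to Y$ be the inclusion. By the Artin--Rees lemma, for large $a$ the sheaf $\mathcal J^aM$ has no nonzero sections supported on $Y'$. The map $\h^i(\mathcal J^aM)\to\h^i(M)$ is surjective because $\dim Y'<i$. Since extensions can be pushed out, we may replace $M$ by $\mathcal J^aM$. We then have an exact sequence
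$$0\to M\to j_*j^*M\to M''\to0,$$
where $j_*$ is underived and $M''$ is supported on $Y'$.

We claim that $\h^i(j_*j^*M)=0$. By duality, it suffices to show that $\h^i(\phi)=0$ for every $\phi\colon j_*j^*M\to\omega$. Let $y$ be the generic point of $Y'$. The ring $\cO_{Y,y}$ has exactly two primes, and $(j_*j^*M)_y$ is the stalk of $M$ at the generic point of $Y$. A parameter of $\cO_{Y,y}$ thus acts bijectively on this stalk. Since $\omega_y$ is finitely generated, Nakayama's lemma gives $\phi_y=0$. So the image of $\phi$ is a coherent sheaf supported in dimension less than $i$, and the claim follows.

Therefore $\alpha$ comes from $\h^{i-1}(M'')$, and hence from $\h^{i-1}(M')$ for some coherent subsheaf $M'\subseteq M''$. Pull the extension back to $M'$.
\end{proof}

\begin{theorem}\label{proper}
Let $S$ be proper over a Noetherian ring $A$. Then $\nu_S(\ell)$ is the maximum of $\ell(x_0)+\dots+\ell(x_r)$ over all chains $x_0,\dots,x_r$ contained in a fibre of $S\to\Spec(A)$.
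\end{theorem}

\begin{proof}
\emph{Upper bound.} Suppose $N<\nu_S(\ell)$. We find a chain in a fibre whose sum exceeds $N$. By Proposition \ref{universal}, there is $K=K(n)$ with $\epsilon_N\ne0$ in $\h^0(S,K_N)$. This $A$-module is finitely generated, by properness. Choose a maximal ideal $\m=(a_1,\dots,a_e)$ such that $\epsilon_N$ remains nonzero after localizing at $\m$. By Krull's intersection theorem, $\epsilon_N\notin a_1^{n_1}\h^0(S,K_N)_\m$ for some $n_1$. Its image in $\h^0(S,K_N\otimes\cone(a_1^{n_1}))_\m$ is then nonzero. Repeating this argument gives a Koszul complex $C$ on powers of $a_1,\dots,a_e$ such that $\epsilon_N$ has nonzero image in $\h^0(S,K_N\otimes C)$.

The complex $C$ is acyclic outside the fibre over $\m$. By \ref{koszul}, the sequence $(K_m\otimes C)_m$ satisfies the hypothesis of Lemma \ref{chain} for the function that equals $\ell$ on this fibre and $0$ elsewhere. That lemma provides a chain, and its points in the fibre have sum greater than $N$.

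\emph{Lower bound.} Let $x_0,\dots,x_r$ be a chain in a fibre $B$. Inserting points does not decrease the sum, so we may assume that the closure $Y_i$ of $x_i$ in $B$ has dimension $i$. By semicontinuity, $\ell(x_0)\ge\dots\ge\ell(x_r)$. Discarding a terminal segment, we may also assume $\ell(x_r)\ge1$.

Choose a coherent sheaf $M_r$ on $Y_r$ and a nonzero class in $\h^r(M_r)$. Applying Lemma \ref{flag} repeatedly, we obtain sheaves $M_i$ supported on $Y_i$ and extensions whose connecting maps have nonzero composite $\h^0(M_0)\to\h^r(M_r)$. The morphism $B\to S$ is affine, so direct image preserves these extensions and their cohomology. The direct image of $M_i$ is supported on the closure of $x_i$ in $S$, where $\ell\ge\ell(x_i)$. Lemma \ref{yoneda} now gives $\nu_S(\ell)\ge\sum_i\ell(x_i)$.
\end{proof}

\begin{example}
Let $S=\mathbb P^2$ over a field. Fix a line $H$, a closed point $q$, and an integer $w\ge3$. Let $\ell$ be $w$ at $q$, $2$ on $H\setminus\{q\}$, and $1$ elsewhere. By Theorem \ref{proper}, $\nu_S(\ell)=w+3$ if $q\in H$, and $\nu_S(\ell)=w+2$ otherwise. The bound of Theorem \ref{cdbound} is $w+3$ in both cases. So that bound can be strict, and the numbers $\cd Z_k$ do not determine the optimal one.
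\end{example}

\end{document}
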